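\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\res}{\upharpoonright}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\bnd}{\mathfrak{b}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\rng}{\mathsf{range}}
\newcommand{\cf}{\mathsf{cf}}

\begin{document}

\title{Martin's axiom and a partition relation at the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that Martin's axiom implies $\cont \not\to (\cont, \omega+2)^2$, whatever the size of the continuum. In contrast, Martin's axiom for Knaster forcings is consistent with $\cont \to (\cont, \alpha)^2$ for all $\alpha < \omega_1$, relative to a weakly compact cardinal. We also show that $\bnd \to (\bnd, \omega+2)^2$ is equiconsistent with the existence of a weakly compact cardinal.
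\end{abstract}

\maketitle

\section{Introduction}

The extent to which the Erd\H{o}s--Dushnik--Miller theorem \cite{DM} can be improved below the continuum is an old theme of the partition calculus (see \cite{Haj, Lav, RT, ToReals, ToPPT}). It concerns the following relation.

\begin{defn}
\label{d11}
For ordinals $\kappa, \lambda, \alpha$, we write $\kappa \to (\lambda, \alpha)^2$ iff every graph on $\kappa$ has either an independent set of order type $\lambda$ or a clique of order type $\alpha$.
\end{defn}

Erd\H{o}s and Rado \cite{ER} proved $\kappa \to (\kappa, \omega+1)^2$ for every regular uncountable $\kappa$. Hajnal \cite{Haj} showed that $\cont \not\to (\cont, \omega+2)^2$ under the continuum hypothesis, and Laver \cite{Lav} drew the same conclusion from Martin's axiom ($\MA$) together with $\cont = \aleph_2$. Todorcevic \cite{ToPPT} weakened Hajnal's hypothesis by showing that $\bnd = \omega_1$ implies $\omega_1 \not\to (\omega_1, \omega+2)^2$.

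In the other direction, $\cont \to (\cont, \alpha)^2$ holds for all $\alpha < \omega_1$ if $\cont$ is real valued measurable (Kunen), and also after adding weakly compact many Cohen reals (Todorcevic \cite{ToReals}). In both cases $\bnd < \cont$. In the late 1980s, Todorcevic asked whether $\bnd \to (\bnd, \alpha)^2$ can hold for all $\alpha < \omega_1$, and whether it can do so with $\bnd = \cont$. Raghavan and Todorcevic \cite{RT} answered this from a measurable cardinal, by producing a model of $\MA(\sigma\text{-linked})$ in which $\cont \to (\cont, \alpha)^2$ for all $\alpha < \omega_1$. Their theorem and Laver's are the closest predecessors of the present work. They leave open what happens under the full axiom.

\begin{ques}
\label{q12}
Does $\MA$ imply $\cont \not\to (\cont, \omega+2)^2$, with no restriction on the size of $\cont$?
\end{ques}

Laver's graph has a stronger property: no two vertices have infinitely many common neighbours below them. A graph on $\kappa$ with this property has an independent set of size $\kappa$ as soon as $\kappa$ carries a $\kappa$-complete $\omega_1$-saturated uniform ideal (see \cite[Section 1]{RT}). The continuum carries such an ideal when $\MA + \cont = \kappa$ is forced in the usual way with $\kappa$ measurable. So Laver's construction cannot be extended to all values of $\cont$. In Section \ref{s2}, we use a different graph to give a positive answer to Question \ref{q12}.

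\begin{thm}
\label{t13}
$\MA$ implies $\cont \not\to (\cont, \omega+2)^2$. In fact, Martin's axiom for productively ccc forcings suffices.
\end{thm}

Thus, under $\MA$, the relation $\cont \to (\cont, \alpha)^2$ holds exactly when $\alpha \leq \omega+1$. Every $\sigma$-linked forcing is Knaster and every Knaster forcing is productively ccc. The next result, proved in Sections \ref{s4} and \ref{s5}, shows that Knaster forcings do not suffice in Theorem \ref{t13}. It improves the theorem of \cite{RT} in both the forcing axiom and the large cardinal.

\begin{thm}
\label{t14}
Suppose $\kappa$ is weakly compact. Then there is a ccc forcing extension in which the following hold.
\begin{itemize}
\item[(1)] $\MA(\text{Knaster})$ and $\cont = \kappa$.
\item[(2)] $\cont \to (\cont, \alpha)^2$ for every $\alpha < \omega_1$.
\end{itemize}
\end{thm}

In Section \ref{s3}, we show that $\square(\bnd)$ implies $\bnd \not\to (\bnd, \omega+2)^2$. Together with Theorem \ref{t14}, this gives the exact consistency strength of a positive answer to Todorcevic's question.

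\begin{thm}
\label{t15}
The following are equiconsistent over ZFC.
\begin{itemize}
\item[(1)] There is a weakly compact cardinal.
\item[(2)] $\bnd \to (\bnd, \omega+2)^2$.
\item[(3)] $\MA(\text{Knaster})$ holds and $\cont \to (\cont, \alpha)^2$ for every $\alpha < \omega_1$.
\end{itemize}
\end{thm}

\textbf{Notation}: A graph on a set $X$ is a subset of $[X]^2$. For $f, g \in \omega^{\omega}$, $f \leq g$ means that $f(n) \leq g(n)$ for every $n$, and $f <^* g$ means that $f(n) < g(n)$ for all but finitely many $n$. The least size of a $<^*$-unbounded family is $\bnd$, which is a regular uncountable cardinal. For sets of ordinals, $S < T$ means that every member of $S$ is below every member of $T$. A forcing is Knaster iff among any $\aleph_1$ conditions there are $\aleph_1$ pairwise compatible ones. It is productively ccc iff its product with every ccc forcing is ccc. For a class $\Gamma$ of forcings, $\MA_{\theta}(\Gamma)$ says that any $\theta$ dense subsets of a member of $\Gamma$ are met by a filter, and $\MA(\Gamma)$ says that this holds for all $\theta < \cont$. Recall that $\MA(\sigma\text{-centered})$ implies $\bnd = \cont$.

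\section{Martin's axiom and unbounded chains}
\label{s2}

For this section and the next, fix a $<^*$-increasing unbounded sequence $\langle f_{\xi} : \xi < \bnd \rangle$ of strictly increasing functions in $\omega^{\omega}$. For distinct $\xi, \eta < \bnd$, let $\Delta(\xi, \eta)$ be the least $k$ such that $f_{\xi}(k) \neq f_{\eta}(k)$.

\begin{defn}
\label{d21}
For a graph $E$ on $\bnd$, $\delta < \bnd$ and $k < \omega$, put
$$E_k(\delta) = \{\xi < \delta : \{\xi, \delta\} \in E \text{ and } \Delta(\xi, \delta) = k\}.$$
We say that $E$ is convergent iff no $E_k(\delta)$ contains an infinite clique.
\end{defn}

A similar use of convergence to rule out cliques appears in the Suslin tree coloring of \cite[Section 3]{RT}.

\begin{lem}
\label{l22}
A convergent graph has no clique of order type $\omega+2$.
\end{lem}

\begin{proof}
Suppose $\xi_0 < \xi_1 < \dots < \delta < \delta'$ is a clique. Each $E_k(\delta)$ contains only finitely many of the $\xi_n$'s, so $\langle f_{\xi_n} : n < \omega \rangle$ converges to $f_{\delta}$ in $\omega^{\omega}$. For the same reason it converges to $f_{\delta'}$. But $f_{\delta} \neq f_{\delta'}$.
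\end{proof}

The next lemma is standard.

\begin{lem}
\label{l23}
Suppose $Y \in [\bnd]^{\bnd}$ and $m < \omega$. Then there are $k \geq m$ and $t \in \omega^k$ such that $\{f_{\delta}(k) : \delta \in Y,\ t \subseteq f_{\delta}\}$ is infinite.
\end{lem}

\begin{proof}
By shrinking $Y$, we can assume that $f_{\delta} \res m$ is the same for all $\delta \in Y$. As $\{f_{\delta} : \delta \in Y\}$ is unbounded, there is a least $k$ such that $\{f_{\delta}(k) : \delta \in Y\}$ is infinite. Then $k \geq m$ and $\{f_{\delta} \res k : \delta \in Y\}$ is finite. One of its members is as required.
\end{proof}

Martin's axiom will be applied only to the following forcings. Their chain condition goes back to Todorcevic's work on finite antichains in well-ordered families of functions \cite{ToCell, ToPPT}. We include the proof.

\begin{defn}
\label{d24}
For $\delta < \bnd$, let $\bQ_{\delta}$ consist of all finite partial functions $p$ from $\delta$ to $\omega$ such that whenever $\xi < \eta$ are in $\dom(p)$ and $p(\xi) = p(\eta)$, we have $f_{\xi} \not\leq f_{\eta}$. The order is reverse inclusion.
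\end{defn}

\begin{lem}
\label{l25}
$\bQ_{\delta}$ is productively ccc.
\end{lem}

\begin{proof}
We show that $\bQ_{\delta}$ is ccc using only that the sequence of $f_{\xi}$'s is $<^*$-increasing. The argument then applies in every ccc extension, which gives the lemma.

Let $\langle p_{\nu} : \nu < \omega_1 \rangle$ be a sequence of distinct conditions. If $\xi, \eta \in \dom(p_{\nu})$ are distinct and $p_{\nu}(\xi) = p_{\nu}(\eta)$, then $f_{\xi}$ and $f_{\eta}$ are $\leq$-incomparable. By passing to a subsequence, we can assume that there are $m, n < \omega$ such that the following hold.
\begin{itemize}
\item[(a)] If $\xi, \eta \in \dom(p_{\nu})$ are distinct and $p_{\nu}(\xi) = p_{\nu}(\eta)$, then $f_{\xi}(k) > f_{\eta}(k)$ for some $k < m$.
\item[(b)] The domains form a $\Delta$-system with root $R$, $p_{\nu} \res R$ does not depend on $\nu$, and $\langle \xi(\nu, i) : i < n \rangle$ lists $\dom(p_{\nu}) \setminus R$ without repetition.
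\item[(c)] For each $i < n$, neither $p_{\nu}(\xi(\nu, i))$ nor $f_{\xi(\nu, i)} \res m$ depends on $\nu$.
\item[(d)] For each $i < n$, the map $\nu \mapsto \xi(\nu, i)$ is strictly increasing.
\end{itemize}
By (a) and (c), if $i \neq j$ and $p_{\nu}(\xi(\nu, i)) = p_{\mu}(\xi(\mu, j))$, then $f_{\xi(\nu, i)}$ and $f_{\xi(\mu, j)}$ are incomparable. So for $\nu < \mu$, $p_{\nu} \cup p_{\mu}$ is a condition provided that $f_{\xi(\nu, i)} \not\leq f_{\xi(\mu, i)}$ for every $i < n$.

All but countably many $\nu$ have the following property: for every $l < \omega$, there are uncountably many $\mu$ such that $f_{\xi(\mu, i)}(l) = f_{\xi(\nu, i)}(l)$ for all $i < n$. Fix such a $\nu$. By (d), there is an $l$ such that $f_{\xi(\nu, i)}(l) < f_{\xi(\nu+1, i)}(l)$ for all $i < n$. Now choose $\mu > \nu+1$ such that for all $i < n$,
$$f_{\xi(\mu, i)}(l) = f_{\xi(\nu, i)}(l) < f_{\xi(\nu+1, i)}(l).$$
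Then $p_{\nu+1}$ and $p_{\mu}$ are compatible.
\end{proof}

The graph in the next proof is modelled on the one that Todorcevic \cite{ToPPT} obtained from $\bnd = \omega_1$. His construction uses that each initial segment of $\omega_1$ is a countable union of finite sets. We decompose initial segments into countably many $\leq$-antichains instead. These can be large, but a clique meets each of them at most once.

\begin{thm}
\label{t26}
Assume the following.
\begin{itemize}
\item[(i)] $\MA_{\theta}(\text{productively ccc})$ holds for every $\theta < \bnd$.
\item[(ii)] $\cf([\bnd]^{\aleph_0}, \subseteq) = \bnd$.
\end{itemize}
Then $\bnd \not\to (\bnd, \omega+2)^2$.
\end{thm}

\begin{proof}
For $\xi < \delta < \bnd$, the set of $p \in \bQ_{\delta}$ with $\xi \in \dom(p)$ is dense, since $\xi$ can be given a value that has not been used. So by (i) and Lemma \ref{l25}, for each $\delta < \bnd$ we can fix $e_{\delta} : \delta \to \omega$ such that
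\begin{equation}
\label{e1}
\xi < \eta < \delta \text{ and } f_{\xi} \leq f_{\eta} \implies e_{\delta}(\xi) \neq e_{\delta}(\eta).
\end{equation}
Using (ii), fix functions $s_{\nu} : \omega \to \bnd$, for $\nu < \bnd$, such that every countable subset of $\bnd$ is contained in the range of some $s_{\nu}$. If $\nu < \delta$ and $\rng(s_{\nu}) \subseteq \delta$, define $h_{\nu, \delta} \in \omega^{\omega}$ by
$$h_{\nu, \delta}(k) = \max \{e_{\delta}(s_{\nu}(i)) : i \leq f_{\delta}(k)\}.$$
As $\delta < \bnd$, we can choose $g_{\delta} \in \omega^{\omega}$ such that $h_{\nu, \delta} <^* g_{\delta}$ for all such $\nu$. Define a graph $E$ on $\bnd$ as follows. For $\xi < \delta$,
$$\{\xi, \delta\} \in E \iff f_{\xi} \leq f_{\delta} \text{ and } e_{\delta}(\xi) \leq g_{\delta}(\Delta(\xi, \delta)).$$

\begin{claim}
\label{c27}
$E$ is convergent.
\end{claim}

\begin{proof}
Suppose $C \subseteq E_k(\delta)$ is a clique. If $\xi < \eta$ are in $C$, then $f_{\xi} \leq f_{\eta}$. So by (\ref{e1}), $e_{\delta}$ is one-to-one on $C$. Its values on $C$ are at most $g_{\delta}(k)$. Hence $C$ is finite.
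\end{proof}

\begin{claim}
\label{c28}
Every $X \in [\bnd]^{\bnd}$ contains an edge of $E$.
\end{claim}

\begin{proof}
Choose a countable $D \subseteq X$ such that $\{f_{\xi} : \xi \in D\}$ is dense in $\{f_{\xi} : \xi \in X\}$. Fix $\nu < \gamma < \bnd$ such that $D \subseteq \rng(s_{\nu}) \subseteq \gamma$. There are $m < \omega$ and $Y \subseteq X \setminus (\gamma+1)$ of size $\bnd$ such that for all $\delta \in Y$ and $n \geq m$,
$$f_{\gamma}(n) \leq f_{\delta}(n) \quad \text{and} \quad h_{\nu, \delta}(n) \leq g_{\delta}(n).$$
Let $k \geq m$ and $t \in \omega^k$ be given by Lemma \ref{l23} for $Y$. Choose $\xi \in D$ with $t \subseteq f_{\xi}$, and $i < \omega$ with $s_{\nu}(i) = \xi$. Fix $l \geq k$ such that $f_{\xi}(n) \leq f_{\gamma}(n)$ for all $n \geq l$. Finally, choose $\delta \in Y$ such that $t \subseteq f_{\delta}$ and $f_{\delta}(k) > \max\{i, f_{\xi}(l)\}$.

The functions $f_{\xi}$ and $f_{\delta}$ agree below $k$. For $k \leq n \leq l$, we have
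$$f_{\xi}(n) \leq f_{\xi}(l) < f_{\delta}(k) \leq f_{\delta}(n),$$
and for $n > l$, we have $f_{\xi}(n) \leq f_{\gamma}(n) \leq f_{\delta}(n)$. So $f_{\xi} \leq f_{\delta}$ and $\Delta(\xi, \delta) = k$. Since $i \leq f_{\delta}(k)$, we also have $e_{\delta}(\xi) \leq h_{\nu, \delta}(k) \leq g_{\delta}(k)$. Thus $\{\xi, \delta\} \in E$.
\end{proof}

By Lemma \ref{l22} and the two claims, $E$ witnesses $\bnd \not\to (\bnd, \omega+2)^2$.
\end{proof}

\textbf{Proof of Theorem \ref{t13}}: Assume $\MA(\text{productively ccc})$. Then $\bnd = \cont$, so clause (i) of Theorem \ref{t26} holds. Clause (ii) holds because $\cont^{\aleph_0} = \cont$. \qed

\medskip

Both hypotheses of Theorem \ref{t26} are true when $\bnd = \omega_1$. So it also contains Todorcevic's theorem.

\section{Square at the bounding number}
\label{s3}

Recall that $\square(\kappa)$ asserts the existence of a sequence $\langle C_{\beta} : \beta < \kappa \text{ limit} \rangle$ with the following properties: $C_{\beta}$ is a club in $\beta$, $C_{\beta} \cap \gamma = C_{\gamma}$ for every limit point $\gamma$ of $C_{\beta}$, and there is no club $C \subseteq \kappa$ such that $C \cap \gamma = C_{\gamma}$ for every limit point $\gamma$ of $C$. We need two known results.

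\begin{fact}[Jensen, Todorcevic; see \cite{ToPairs}]
\label{f31}
If $\kappa \geq \omega_2$ is regular and is not weakly compact in $L$, then $\square(\kappa)$ holds.
\end{fact}

\begin{fact}[\cite{LHR}; see also \cite{LHL}]
\label{f32}
Suppose $\kappa$ is regular uncountable and $\square(\kappa)$ holds. Then there is $\rho : [\kappa]^2 \to \omega$ such that the following hold.
\begin{itemize}
\item[(a)] If $\xi < \eta < \delta$, then $\rho(\xi, \delta) \leq \max\{\rho(\xi, \eta), \rho(\eta, \delta)\}$.
\item[(b)] If $\xi < \eta < \delta$, then $\rho(\xi, \eta) \leq \max\{\rho(\xi, \delta), \rho(\eta, \delta)\}$.
\item[(c)] For every $Z \in [\kappa]^{\kappa}$, $\rho$ is unbounded on $[Z]^2$.
\end{itemize}
\end{fact}

\begin{thm}
\label{t33}
$\square(\bnd)$ implies $\bnd \not\to (\bnd, \omega+2)^2$.
\end{thm}

\begin{proof}
Let $\rho$ be as in Fact \ref{f32} for $\kappa = \bnd$. For $\xi < \delta < \bnd$ and $k = \Delta(\xi, \delta)$, put
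$$\{\xi, \delta\} \in E \iff f_{\xi}(k) < \rho(\xi, \delta) \leq f_{\delta}(k).$$

\begin{claim}
\label{c34}
$E$ is convergent.
\end{claim}

\begin{proof}
Suppose $C \subseteq E_k(\delta)$ is a clique and put $n = f_{\delta}(k)$. Let $\xi < \eta$ be in $C$ and put $l = \Delta(\xi, \eta)$. By (b), $\rho(\xi, \eta) \leq n$. Since $\{\xi, \eta\} \in E$, it follows that $f_{\xi}(l) < n$ and $f_{\xi}(l) < f_{\eta}(l)$. The two functions are strictly increasing and agree below $l$, so $f_{\xi}(l) \notin \rng(f_{\eta})$. Therefore $\xi \mapsto \rng(f_{\xi}) \cap n$ is one-to-one on $C$, and $|C| \leq 2^n$.
\end{proof}

\begin{claim}
\label{c35}
If $Z \in [\bnd]^{\bnd}$, then for all sufficiently large $\gamma < \bnd$, $\rho(\cdot, \gamma)$ is unbounded on $Z \cap \gamma$.
\end{claim}

\begin{proof}
Suppose that $\rho(\cdot, \gamma)$ is bounded on $Z \cap \gamma$ for every $\gamma \in Z$. Then one bound works for $\bnd$ many $\gamma \in Z$, contrary to (c). So $\rho(\cdot, \gamma_0)$ is unbounded on $Z \cap \gamma_0$ for some $\gamma_0$. By (b), so is $\rho(\cdot, \gamma)$ for every $\gamma > \gamma_0$.
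\end{proof}

By Lemma \ref{l22}, it remains to find an edge in a given $X \in [\bnd]^{\bnd}$. For $u \in \omega^{<\omega}$, put $X_u = \{\xi \in X : u \subseteq f_{\xi}\}$. By Claim \ref{c35}, there is $\gamma < \bnd$ such that for every $u$, either $X_u \subseteq \gamma$ or $\rho(\cdot, \gamma)$ is unbounded on $X_u \cap \gamma$. Choose $m < \omega$ and $Y \subseteq X \setminus (\gamma+1)$ of size $\bnd$ such that $\rho(\gamma, \delta) = m$ for all $\delta \in Y$. Let $k$ and $t \in \omega^k$ be given by Lemma \ref{l23} for $Y$.

Fix $u \in \omega^{k+1}$ such that $t \subseteq u$ and $X_u \cap Y \neq \emptyset$. Then $X_u \not\subseteq \gamma$, so there is $\xi \in X_u \cap \gamma$ such that $n = \rho(\xi, \gamma) > \max\{m, u(k)\}$. By (a) and (b), $\rho(\xi, \delta) = n$ for every $\delta \in Y$. Choose $\delta \in Y$ such that $t \subseteq f_{\delta}$ and $f_{\delta}(k) \geq n$. Then $\Delta(\xi, \delta) = k$ and $f_{\xi}(k) < \rho(\xi, \delta) \leq f_{\delta}(k)$. So $\{\xi, \delta\} \in E$.
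\end{proof}

\begin{cor}
\label{c36}
If $\bnd \to (\bnd, \omega+2)^2$, then $\bnd$ is weakly compact in $L$.
\end{cor}

\begin{proof}
By Theorem \ref{t26}, $\bnd \geq \omega_2$. Now apply Theorem \ref{t33} and Fact \ref{f31}.
\end{proof}

\section{Finding cliques in ccc extensions}
\label{s4}

The proof of Theorem \ref{t14} has two parts. The first, given in this section, applies to every ccc forcing and uses no large cardinal. It relies on the unbalanced form of the Erd\H{o}s--Rado theorem.

\begin{fact}[\cite{ER}; see also \cite{EHMR}]
\label{f41}
Suppose $\mu$ is an infinite cardinal, $\lambda = (2^{\mu})^+$ and $c : [\lambda]^2 \to \mu$. Then there is either a homogeneous set of size $\lambda$ in color $0$, or a homogeneous set of size $\mu^+$ in some other color.
\end{fact}

\begin{thm}
\label{t42}
Suppose $\bP$ is ccc, $H$ is a set of ordinals with $|H| \geq \beth_{\omega_1}$, and $\bP$ forces that $\dot{E}$ is a graph on $H$ with no uncountable independent set. Then for every $\alpha < \omega_1$, $\bP$ forces that $\dot{E}$ has a clique of order type $\alpha$.
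\end{thm}

\begin{proof}
Suppose this fails for $\alpha$, which we can take to be infinite. By working below a condition, we can assume that $\bP$ forces that there is no clique of order type $\alpha$. Let $\bB$ be the Boolean completion of $\bP$, and for $\xi < \eta$ in $H$, let $e(\xi, \eta) \in \bB$ be the Boolean value of $\{\xi, \eta\} \in \dot{E}$. For $\gamma \leq \alpha$, put
$$\mu_{\gamma} = \beth_{\omega \cdot \gamma} \quad \text{and} \quad \lambda_{\gamma} = (2^{\mu_{\gamma}})^+.$$
Then $\lambda_{\gamma} < \beth_{\omega_1}$, and $\lambda_{\beta} \leq \mu_{\gamma}$ whenever $\beta < \gamma$. The rest of the argument takes place in the ground model.

\begin{defn}
\label{d43}
A box consists of subsets $S_0 < S_1 < \dots < S_n$ of $H$, called its sides, and a function $p : \prod_{j \leq n} S_j \to \bB \setminus \{0\}$ such that the following hold.
\begin{itemize}
\item[(a)] Each side is a singleton or has order type $\lambda_{\gamma}$ for some $\gamma \leq \alpha$.
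\item[(b)] The order types of the infinite sides are strictly increasing.
\item[(c)] For every $x \in \dom(p)$, $p(x)$ forces that $\{x_0, \dots, x_n\}$ is a clique.
\end{itemize}
To shrink a side is to replace it by a subset of the same order type and to restrict $p$ accordingly.
\end{defn}

\begin{claim}
\label{c44}
Suppose $S_0, \dots, S_n$ are the sides of a box, $i \leq n$, and $T$ is a set with $|T| \leq \aleph_0 + |\bigcup_{j < i} S_j|$. Let $c$ be a function on $T \times \prod_{j \geq i} S_j$ with countable range. Then we can shrink the sides $S_j$ for $j \geq i$ so that $c(t, v)$ depends only on $t$.
\end{claim}

\begin{proof}
We remove the dependence on the $j$th coordinate for $j = n, n-1, \dots, i$ in turn. There is nothing to do if $S_j$ is a singleton. Suppose $S_j$ has order type $\lambda_{\gamma}$ and the later coordinates have been dealt with. Each $\xi \in S_j$ induces a function from $T \times \prod_{i \leq l < j} S_l$ to $\rng(c)$. The domain of this function has size at most $\mu_{\gamma}$, so there are at most $2^{\mu_{\gamma}}$ possibilities. Hence $\lambda_{\gamma}$ many $\xi \in S_j$ induce the same function.
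\end{proof}

\begin{claim}
\label{c45}
Suppose $(S_0, \dots, S_n, p)$ is a box and $S_i$ has order type $\lambda_{\gamma}$. Then we can shrink the sides $S_j$ for $j \geq i$ so that for all $u \in \prod_{j < i} S_j$, $v \in \prod_{j > i} S_j$ and $\xi < \eta$ in $S_i$,
\begin{equation}
\label{e2}
p(u, \xi, v) \wedge p(u, \eta, v) \wedge e(\xi, \eta) \neq 0.
\end{equation}
\end{claim}

\begin{proof}
Put $U = \prod_{j < i} S_j$, so $|U| \leq \mu_{\gamma}$. If $i < n$, apply Claim \ref{c44} with $i+1$ and $T = U \times [S_i]^2$. We can thus assume that the truth of (\ref{e2}) does not depend on $v$. Color $\{\xi, \eta\} \in [S_i]^2$ by some $u \in U$ for which (\ref{e2}) fails if there is one, and by an extra color $\ast$ otherwise. A homogeneous set of size $\lambda_{\gamma}$ in color $\ast$ is what we want.

If there is none, then by Fact \ref{f41}, there is $Z \subseteq S_i$ of size $\aleph_1$ that is homogeneous in some color $u \in U$. Fix any $v$. Let $\dot{Y}$ be a name for the set of $\xi \in Z$ such that $p(u, \xi, v)$ is in the generic filter. By the choice of $Z$, $\dot{Y}$ is forced to be independent. As $\bB$ is ccc and each $p(u, \xi, v)$ is nonzero, some condition forces that $\dot{Y}$ is uncountable. This contradicts our assumption on $\dot{E}$.
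\end{proof}

Claim \ref{c45} lets us split an infinite side $S_i$ in two, as follows. Let $\tau$ be either $1$, or some $\lambda_{\beta} < |S_i|$ that is larger than the sizes of all earlier sides. Shrink the box as in the claim. Then replace $S_i$ by two sides, namely its initial segment $R$ of order type $\tau$ and the remainder $S_i \setminus R$. For $\xi \in R$ and $\eta \in S_i \setminus R$, let $p'(u, \xi, \eta, v)$ be the left hand side of (\ref{e2}). The result is again a box. Its singleton sides include all the old ones, and each value of $p'$ lies below a value of $p$.

\medskip

Let $\langle \gamma_n : n < \omega \rangle$ list $\alpha$ without repetition. In the extension, consider the tree of all finite one-to-one sequences $\langle y_m : m < n \rangle$ that enumerate a clique and satisfy $y_m < y_l \iff \gamma_m < \gamma_l$. An infinite branch would give a clique of order type $\alpha$. So this tree is well-founded. Let $\dot{r}$ be a name for its rank function, which decreases strictly under proper extension.

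Put $\Gamma_n = \{\gamma_m : m < n\} \cup \{\alpha\}$. By induction on $n$, we choose $z_n \in H$, ordinals $r_n$ and boxes $B_n$, with functions $p_n$, such that the following hold.
\begin{itemize}
\item[(1)] The sides of $B_n$ are the singletons $\{z_m\}$ for $m < n$, and sets $S^n_{\gamma}$ of order type $\lambda_{\gamma}$ for $\gamma \in \Gamma_n$.
\item[(2)] For $m < n$, the side $\{z_m\}$ comes immediately after $S^n_{\gamma_m}$.
\item[(3)] Every value of $p_n$ forces $\dot{r}(\langle z_m : m < n \rangle) = r_n$.
\item[(4)] Every value of $p_{n+1}$ lies below a value of $p_n$.
\end{itemize}
By (1), (2) and Definition \ref{d43}, every value of $p_n$ forces that $\langle z_m : m < n \rangle$ belongs to the tree. So (3) makes sense.

Given a box satisfying (1) and (2), we can always arrange (3). Indeed, since $\bB$ is ccc, there are only countably many possible values of $\dot{r}(\langle z_m : m < n \rangle)$. Strengthen each $p_n(x)$ so that it decides this value. Then use Claim \ref{c44}, with $i = 0$ and $T$ a singleton, to make the decision constant.

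For $B_0$, start with the single side consisting of the first $\lambda_{\alpha}$ members of $H$ and with the constant function $1$, and arrange (3). Suppose $B_n$ is given. Let $\gamma$ be the least member of $\Gamma_n$ above $\gamma_n$. The infinite sides before $S^n_{\gamma}$ have size less than $\lambda_{\gamma_n}$, so we can split $S^n_{\gamma}$ with $\tau = \lambda_{\gamma_n}$. Split the upper of the two resulting sides again with $\tau = 1$, and let $\{z_n\}$ be the new singleton. Now (1), (2) and (4) hold, and we arrange (3) as before to get $B_{n+1}$.

By (3) and (4), $r_{n+1} < r_n$ for every $n$, which is impossible. This proves Theorem \ref{t42}.
\end{proof}

\section{Consistently, $\MA(\text{Knaster})$ holds together with the positive relation}
\label{s5}

The second part of the proof of Theorem \ref{t14} reduces graphs with no independent set of size $\kappa$ to graphs with no uncountable independent set. The next two facts are standard.

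\begin{fact}[see \cite{KT}]
\label{f51}
A finite support iteration of Knaster forcings is Knaster. If $\kappa$ is inaccessible, then there is such an iteration of length $\kappa$, with all proper initial segments of size less than $\kappa$, that forces $\MA(\text{Knaster})$ and $\cont = \kappa$.
\end{fact}

\begin{fact}[Keisler, Tarski; see \cite{Kan}]
\label{f52}
Suppose $\kappa$ is weakly compact and $\mathcal{W}$ is a family of at most $\kappa$ subsets of $\kappa$. Then there is a proper $\kappa$-complete filter $\cU$ on $\kappa$, containing all co-bounded sets, such that for each $W \in \mathcal{W}$, either $W \in \cU$ or $\kappa \setminus W \in \cU$.
\end{fact}

In the next proof, we pass to a sparse sequence of length $\omega_1$ and use the continuity of a ccc chain of forcings at its supremum. This device is used for another purpose in \cite[Theorem 2.15]{KR}.

\begin{thm}
\label{t53}
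Suppose $\kappa$ is weakly compact and $\langle \bP_{\beta} : \beta \leq \kappa \rangle$ is a finite support iteration of Knaster forcings with $|\bP_{\beta}| < \kappa$ for all $\beta < \kappa$. Suppose $\bP = \bP_{\kappa}$ forces that $\dot{E}$ is a graph on $\kappa$ with no independent set of size $\kappa$. Then there is $H \in [\kappa]^{\kappa}$ in the ground model such that $\bP$ forces that $H$ has no uncountable independent subset.
\end{thm}

\begin{proof}
We write $G$ for a $\bP$-generic filter, $G_{\beta} = G \cap \bP_{\beta}$ and $E = \dot{E}[G]$. In $V[G]$, for $I \subseteq \kappa$, put
$$I^{\perp} = \{\eta < \kappa : (\forall \xi \in I)(\{\xi, \eta\} \notin E)\}.$$
For $\beta \leq \kappa$, let $\cN_{\beta}$ be the set of names of the form $\bigcup_{\xi \in a} \{\check{\xi}\} \times A_{\xi}$, where $a \subseteq \beta$ is countable and each $A_{\xi}$ is an antichain in $\bP_{\beta}$. Since $\bP_{\beta}$ is ccc, every $\bP_{\beta}$-name for a countable subset of $\beta$ is equivalent to a member of $\cN_{\beta}$. The $\cN_{\beta}$'s are increasing, $|\cN_{\beta}| < \kappa$ for $\beta < \kappa$, and $\cN_{\beta} = \bigcup_{\gamma < \beta} \cN_{\gamma}$ when $\cf(\beta) > \omega$.

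Apply Fact \ref{f52} to get a filter $\cU \in V$ that decides each of the sets
$$W(p, \dot{I}_0, \dot{I}_1) = \{\eta < \kappa : (\exists q \leq p)(q \Vdash \eta \in \dot{I}_0^{\perp} \setminus \dot{I}_1^{\perp})\},$$
where $p \in \bP$ and $\dot{I}_0, \dot{I}_1 \in \cN_{\kappa}$. In $V[G]$, let $\cJ$ be the ideal of subsets of $\kappa$ that are disjoint from some member of $\cU$. Since $\bP$ is ccc and $\cU$ is $\kappa$-complete, a name that is forced to be in $\cJ$ is forced to be disjoint from one fixed member of $\cU$. It follows that $\cJ$ is a proper $\kappa$-complete ideal that contains all bounded sets.

\begin{claim}
\label{c54}
In $V[G]$, if $\langle I_{\nu} : \nu < \omega_1 \rangle$ is an increasing sequence of countable subsets of $\kappa$, then there is $\nu < \omega_1$ such that $I_{\nu}^{\perp} \setminus I_{\mu}^{\perp} \in \cJ$ for all $\mu > \nu$.
\end{claim}

\begin{proof}
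Otherwise, by passing to a subsequence, we get an increasing sequence such that $I_{\nu}^{\perp} \setminus I_{\nu+1}^{\perp} \notin \cJ$ for every $\nu$. In $V$, fix $p \in \bP$ and names $\dot{I}_{\nu} \in \cN_{\kappa}$ such that $p$ forces this. Put $W_{\nu} = W(p, \dot{I}_{\nu}, \dot{I}_{\nu+1})$. As $p$ forces $\dot{I}_{\nu}^{\perp} \setminus \dot{I}_{\nu+1}^{\perp} \subseteq W_{\nu}$, we have $\kappa \setminus W_{\nu} \notin \cU$. So $W_{\nu} \in \cU$. Pick $\eta \in \bigcap_{\nu < \omega_1} W_{\nu}$ and choose $q_{\nu} \leq p$ forcing $\eta \in \dot{I}_{\nu}^{\perp} \setminus \dot{I}_{\nu+1}^{\perp}$. Since $p$ forces these sets to be pairwise disjoint, the $q_{\nu}$'s form an uncountable antichain. But $\bP$ is ccc.
\end{proof}

In $V[G]$, for $A \subseteq \kappa$, define
$$N(A) = \{\xi \in A : A \setminus \{\xi\}^{\perp} \in \cJ\}.$$

\begin{claim}
\label{c55}
In $V[G]$, $N(A) \in \cJ$ for every $A \subseteq \kappa$.
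\end{claim}

\begin{proof}
Suppose $N(A) \notin \cJ$. By the $\kappa$-completeness of $\cJ$, we can recursively choose an increasing sequence $\langle \xi_i : i < \kappa \rangle$ in $N(A)$ such that $\xi_i \notin \bigcup_{j < i} (A \setminus \{\xi_j\}^{\perp})$. Its range is an independent set of size $\kappa$.
\end{proof}

Work in $V$. By Claim \ref{c55}, for each $\beta < \kappa$ there is $X_{\beta} \in \cU$ such that
\begin{equation}
\label{e3}
\Vdash N(\dot{I}^{\perp}) \cap X_{\beta} = \emptyset \quad \text{for every } \dot{I} \in \cN_{\beta}.
\end{equation}
Recursively choose $\langle \eta_i : i < \kappa \rangle$ such that, letting $\beta_i = \sup_{j < i} \eta_j$, the following hold.
\begin{itemize}
\item[(a)] $\eta_i > \beta_i$ and $\eta_i \in X_{\beta_i}$.
\item[(b)] For all $j < j' < i$, $\bP_{\eta_i}$ contains a maximal antichain of $\bP$ whose members decide whether $\{\eta_j, \eta_{j'}\} \in \dot{E}$.
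\end{itemize}
We show that $H = \{\eta_i : i < \kappa\}$ is as required. Suppose, to the contrary, that in some $V[G]$ there is an independent subset of $H$ of order type $\omega_1$. Let $\beta$ be its supremum. Then $\beta < \kappa$, $\cf(\beta) = \omega_1$ and $H \cap \beta$ is cofinal in $\beta$. By (b), $E \cap [H \cap \beta]^2 \in V[G_{\beta}]$.

\begin{claim}
\label{c56}
In $V[G_{\beta}]$, there is an independent subset of $H \cap \beta$ that has order type $\omega_1$ and is cofinal in $\beta$.
\end{claim}

\begin{proof}
Work in $V[G_{\beta}]$. The quotient $\bP / G_{\beta}$ is equivalent to a finite support iteration of Knaster forcings, so it is Knaster. There are a condition $p$ in the quotient and a name $\dot{Y}$ such that $p$ forces that $\dot{Y}$ is an independent cofinal subset of $H \cap \beta$. Choose an increasing sequence $\langle y_{\nu} : \nu < \omega_1 \rangle$ cofinal in $\beta$ and conditions $p_{\nu} \leq p$ such that $p_{\nu} \Vdash y_{\nu} \in \dot{Y}$. There is an uncountable $L \subseteq \omega_1$ such that the $p_{\nu}$'s for $\nu \in L$ are pairwise compatible. Since the graph on $H \cap \beta$ belongs to $V[G_{\beta}]$, the set $\{y_{\nu} : \nu \in L\}$ is independent.
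\end{proof}

Let $\langle y_{\nu} : \nu < \omega_1 \rangle \in V[G_{\beta}]$ list such a set in increasing order, and put $I_{\nu} = \{y_{\mu} : \mu < \nu\}$. Let $\nu$ be given by Claim \ref{c54}. For every $\mu \geq \nu$, we have $y_{\mu} \in I_{\nu}^{\perp}$ by independence, and
$$I_{\nu}^{\perp} \setminus \{y_{\mu}\}^{\perp} \subseteq I_{\nu}^{\perp} \setminus I_{\mu+1}^{\perp} \in \cJ.$$
So $y_{\mu} \in N(I_{\nu}^{\perp})$ for every $\mu \geq \nu$.

On the other hand, $I_{\nu}$ is a countable subset of $\beta$ in $V[G_{\beta}]$ and $\cf(\beta) = \omega_1$. Hence $I_{\nu}$ has a name in $\cN_{\gamma}$ for some $\gamma < \beta$. Choose $\mu > \nu$ so large that $y_{\mu'} \geq \gamma$ for some $\mu' < \mu$, and let $y_{\mu} = \eta_i$. Then $\beta_i \geq \gamma$, so $I_{\nu}$ has a name in $\cN_{\beta_i}$. By (a) and (\ref{e3}), $y_{\mu} \notin N(I_{\nu}^{\perp})$. This contradiction proves Theorem \ref{t53}.
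\end{proof}

\textbf{Proof of Theorem \ref{t14}}: Let $\bP$ be the iteration given by Fact \ref{f51}, so that clause (1) holds in $V^{\bP}$. Let $\dot{E}$ be a name for a graph on $\kappa$. Replace it by a name for the same graph if that graph has no independent set of size $\kappa$, and for the complete graph otherwise. Then $\bP$ forces that $\dot{E}$ has no independent set of size $\kappa$. Let $H$ be given by Theorem \ref{t53}. In $V$, we have $|H| = \kappa > \beth_{\omega_1}$. So by Theorem \ref{t42}, $\bP$ forces that $H$ contains cliques of all countable order types. This gives clause (2). \qed

\medskip

\textbf{Proof of Theorem \ref{t15}}: By Theorem \ref{t14}, the consistency of (1) implies that of (3). As $\MA(\text{Knaster})$ implies $\bnd = \cont$, (3) implies (2). By Corollary \ref{c36}, (2) implies that (1) holds in $L$. \qed

\medskip

Here are some questions that our arguments do not settle.

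\begin{itemize}
\item[(1)] Can hypothesis (ii) be dropped from Theorem \ref{t26}? It holds automatically if $\bnd = \cont$ or $\bnd < \aleph_{\omega}$.

\item[(2)] Assume $\MA$ and $\cont = \aleph_3$. Is there a graph on $\cont$ with no independent set of size $\cont$ in which no two vertices have infinitely many common neighbours below them?

\item[(3)] Can $\beth_{\omega_1}$ be replaced by $\cont^+$ in Theorem \ref{t42}?
\end{itemize}

\end{document}
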